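\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\let\phi\varphi
\renewcommand\emptyset\varnothing

\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\Miss}{\operatorname{Miss}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cj}[2]{{}^{#1}{#2}}

\newcommand\bbR{\mathbf{R}}
\newcommand\bbN{\mathbf{N}}
\newcommand\bbF{\mathbf{F}}
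\newcommand\bbE{\mathbf{E}}
\newcommand\bbP{\mathbf{P}}
\newcommand\calA{\mathcal{A}}
\newcommand\calH{\mathcal{H}}

\title{On compact invariant and stationary random subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a compactly generated, locally compact, second countable group. We show that an ergodic conjugation-invariant random compact subset of $G$ is almost surely contained in one fixed compact set. The same holds if the random set is only stationary for a symmetric generating random walk with a continuous, compactly supported density. Both results come from a topological criterion for conjugacy classes to be relatively compact.

It follows that every ergodic compact invariant random subgroup of $G$ lies in a compact normal subgroup. Without compact generation, we prove that compact invariant random subgroups lie in the locally elliptic radical, and we construct a non-trivial one in a group with no non-trivial compact normal subgroup. This answers two questions of Cohen, Gl\"ockner, Goffer and Lederle.
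\end{abstract}

\section{Introduction}

A locally compact group $G$ acts by conjugation on the space $2^G$ of its closed subsets, which is compact in the Chabauty topology, and on the subspace $\Sub(G)$ of its closed subgroups. The simplest way to obtain an invariant family of compact sets is to take subsets of one compact, conjugation-invariant set. Caprace, Goffer, Lederle and Tsankov \cite{CGLT} proved that all minimal closed invariant families of compact sets arise in this way, and deduced that a uniformly recurrent subgroup made of compact subgroups lies in a compact normal subgroup. Their result was conceived as a topological counterpart of the theorem of Bader--Duchesne--L\'ecureux \cite{BDL}, which places amenable invariant random subgroups in the amenable radical.

This paper treats the corresponding problem for measures. The theorem of \cite{CGLT} is valid for arbitrary actions on paracompact locally compact spaces. Nothing so general can hold for measures, since an ergodic invariant probability measure on such a space need not have compact support. We show that for the conjugation action, compact generation is enough. We abbreviate ``locally compact, second countable'' to \emph{lcsc}.

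\begin{theorem}\label{thm:main}
Let $G$ be a compactly generated lcsc group and let $\nu$ be an ergodic, conjugation-invariant Borel probability measure on $2^G$.

Then $\nu$-almost every set is compact if and only if $\bigcup\supp\nu$ has compact closure.
\end{theorem}

An invariant Borel probability measure on $\Sub(G)$ is called an \emph{invariant random subgroup}, or \emph{IRS} \cite{AGV}. It is \emph{compact} if almost every subgroup is compact, and it is \emph{contained} in a closed subgroup $N$ if almost every subgroup is. A locally compact group is \emph{locally elliptic} if each of its compact subsets lies in a compact subgroup. The largest closed normal subgroup of $G$ with this property is its \emph{locally elliptic radical}.

\begin{theorem}\label{thm:IRS}
Let $G$ be an lcsc group.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is compactly generated, then every ergodic compact IRS of $G$ is contained in a compact normal subgroup.
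\item In general, every compact IRS of $G$ is contained in the locally elliptic radical.
\end{enumerate}
\end{theorem}

Compact IRS were studied by Cohen, Gl\"ockner, Goffer and Lederle \cite{CGGL}, who attribute the problem to Caprace. They obtained the conclusion of (i) for real Lie groups, for compactly generated or algebraic $p$-adic Lie groups, for hyperbolic groups and for groups with infinitely many ends. They obtained the conclusion of (ii) for $p$-adic Lie groups. For a general totally disconnected group, they showed that a compact IRS is contained in the Levi subgroup of every element. Questions~1.5 and~1.6 of \cite{CGGL} ask whether (i) and (ii) always hold. Question~1.6 also asks whether every compact IRS is contained in the closure of the union of the compact normal subgroups. This last statement is false: Proposition~\ref{prop:example IRS} gives an IRS consisting of subgroups of order two in a group with no non-trivial compact normal subgroup.

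Since we work with random sets, there are also consequences for elements that lie in no compact subgroup. Let $B(G)$ be the subgroup of elements whose conjugacy class has compact closure.

\begin{corollary}\label{cor:density}
Let $G$ be a compactly generated lcsc group.
\begin{enumerate}[label=(\roman*)]
\item Every finite conjugation-invariant Borel measure on $G$ is concentrated on $B(G)$.
\item Let $H\leq G$ be a closed subgroup of finite covolume. Every compact subset of $G$ normalized by $H$ is contained in $B(G)$, and so is the centralizer of $H$. Every compact subgroup normalized by $H$ is contained in a compact normal subgroup of $G$.
\end{enumerate}
\end{corollary}

For connected Lie groups, (i) is the theorem of Greenleaf, Moskowitz and Rothschild on the location of central measures \cite{GMR}; see also \cite{GM}. Part (ii) is a form of the Borel density theorem that needs no linear structure. It shows that a finite normal subgroup of a lattice, uniform or not, lies in a compact normal subgroup of $G$. This problem is raised in \cite[Remark~1.7]{CGGL}. Here too compact generation is necessary, see Proposition~\ref{prop:example lattice}.

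The statement behind these results involves no measure.

\begin{theorem}\label{thm:topological}
Let $G$ be a compactly generated locally compact group and let $X\subset G$ be invariant under conjugation. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item For every non-empty relatively open $O\subset X$, some compact subset of $G$ meets all conjugates of $O$.
\item For every compact $Y\subset\overline{\langle X\rangle}$, the set $\bigcup_{g\in G}gYg^{-1}$ has compact closure.
\item $X\subset B(G)$.
\end{enumerate}
\end{theorem}

Taking $X=B(G)$, we recover the fact that $B(G)$ is closed, which goes back to Trofimov \cite{Trofimov}; see also \cite{Moller} and \cite[\S2]{Cornulier}. The main case of Theorem~\ref{thm:topological} is that in which $N=\overline{\langle X\rangle}$ is totally disconnected. We use (i) to bound the effect of left translations on $L^2(N)$ by the effect of finitely many right translations. On the low part of the spectrum of the resulting Laplacian, all conjugates of a compact open subgroup then have exactly the same fixed vectors. A non-zero common fixed vector forces these conjugates into one compact subgroup.

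The argument also works along a single path of a random walk. Call a probability measure $\mu$ on $G$ \emph{admissible} if it is symmetric and has a continuous, compactly supported density $\phi$ such that $\{\phi>0\}$ generates $G$. A probability measure $\nu$ on $2^G$ is \emph{$\mu$-stationary} if $\nu=\int g\nu\,d\mu(g)$. It is \emph{ergodic} if every $G$-invariant Borel set has measure $0$ or $1$.

\begin{theorem}\label{thm:stationary}
Let $\mu$ be an admissible measure on a compactly generated lcsc group $G$, and let $\nu$ be an ergodic $\mu$-stationary measure on $2^G$ such that almost every set is compact. Then $\bigcup\supp\nu$ has compact closure. If $\nu$ is supported on $\Sub(G)$, then it is contained in a compact normal subgroup.
\end{theorem}

Every uniformly recurrent subgroup is the support of an ergodic stationary measure. For compactly generated lcsc groups, Theorem~\ref{thm:stationary} is therefore a common generalization of Theorem~\ref{thm:IRS}(i) and of the result of \cite{CGLT} on subgroups. The symmetry of $\mu$ cannot be omitted, see Section~\ref{sec:examples}.

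Our proofs depend on the presence of the inner automorphisms, and we leave the following open.

\begin{question}
Let $\Gamma$ be a finitely generated group of automorphisms of an lcsc group $G$. Is every $\Gamma$-invariant probability measure on $G$ concentrated on relatively compact $\Gamma$-orbits?
\end{question}

\section{Preliminaries}

All groups are Hausdorff. A subset of a locally compact group is called \emph{bounded} if its closure is compact. For $A,Y\subset G$ we write
\[
\cj{A}{Y}=\bigcup_{a\in A}aYa^{-1}.
\]

\subsection{Locally compact groups}

An element is \emph{elliptic} if it belongs to a compact subgroup. The next result is due to U\v{s}akov and Wang; it is used in the same form in \cite{CGLT}.

\begin{proposition}[Theorem 5.5 in \cite{Wang}]\label{prop:Wang}
In a locally compact group, a bounded, conjugation-invariant set of elliptic elements is contained in a compact normal subgroup.
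\end{proposition}

We also need the following classical facts. For (i) and (ii) see \cite{MZ} and \cite{Iwasawa}, for (iii) see \cite{Iwasawa}, and for (iv), a theorem of Platonov, see \cite[\S4.D]{CH}.

\begin{proposition}\label{prop:structure}
Let $G$ be a locally compact group with identity component $G^\circ$.
\begin{enumerate}[label=(\roman*)]
\item There are an open subgroup $G_1\leq G$ and a compact normal subgroup $V$ of $G_1$ such that $G_1/V$ is a Lie group. The subgroup $G^\circ V$ is then open.
\item The group $G^\circ$ has a largest compact normal subgroup, and the quotient of $G^\circ$ by it is a Lie group.
\item If $E\cong\bbR^d$ is a closed normal subgroup and $G/E$ is compact, then $G=E\rtimes K$ for a compact subgroup $K$.
\item There is a closed, normal, locally elliptic subgroup of $G$ that contains every other such subgroup.
\end{enumerate}
\end{proposition}

\subsection{Tethered sets}

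\begin{definition}
Let $G$ be a locally compact group and $A\subset G$. A set $O\subset G$ is \emph{$A$-tethered} if there is a compact $C\subset G$ such that $aOa^{-1}\cap C\neq\emptyset$ for all $a\in A$. A set $X\subset G$ is \emph{locally $A$-tethered} if all its non-empty relatively open subsets are $A$-tethered.
\end{definition}

Thus a closed set is $G$-tethered exactly when its orbit closure in $2^G$ does not contain the empty set.

\begin{lemma}\label{lem:permanence}
Let $X\subset G$ be locally $A$-tethered.
\begin{enumerate}[label=(\roman*)]
\item The group $\overline{\langle X\rangle}$ is locally $A$-tethered.
\item If $\pi\colon G\to H$ is a continuous homomorphism, then $\pi(X)$ is locally $\pi(A)$-tethered.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-empty open subset of $\overline{\langle X\rangle}$ contains a product $x_1^{e_1}\cdots x_k^{e_k}$ with $x_i\in X$ and $e_i=\pm1$. Hence it contains $O_1^{e_1}\cdots O_k^{e_k}$, where $O_i$ is a suitable neighbourhood of $x_i$ in $X$. If the compact set $C_i$ meets all $A$-conjugates of $O_i$, then $C_1^{e_1}\cdots C_k^{e_k}$ meets all $A$-conjugates of this product. This proves (i). For (ii), take preimages of open sets and images of compact sets.
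\end{proof}

For linear actions, the analogous condition is easily exploited.

\begin{lemma}\label{lem:linear}
Let $X$ be a spanning subset of a finite-dimensional real vector space $E$, and let $\calA\subset\End(E)$. Suppose that for every non-empty relatively open $O\subset X$, some compact subset of $E$ meets $\alpha(O)$ for all $\alpha\in\calA$. Then $\calA$ is bounded in $\End(E)$.
\end{lemma}

\begin{proof}
Fix a norm on $E$ and a basis $x_1,\dots,x_d$ contained in $X$. There are neighbourhoods $O_i$ of $x_i$ in $X$ and a constant $\kappa$ such that $\|\alpha\|\leq\kappa\max_i\|\alpha y_i\|$ for all $\alpha\in\End(E)$ and all $y_i\in O_i$. For $\alpha\in\calA$, we can choose the $y_i$ so that the $\alpha y_i$ lie in a compact set independent of $\alpha$.
\end{proof}

The next proof is based on Furstenberg's observation that irreducible affine actions are strongly proximal, see \cite{Glasner}. It plays the role that \cite{BDL} plays in \cite{CGGL}.

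\begin{lemma}\label{lem:amenable}
A locally compact group $N$ that is locally $N$-tethered is amenable.
\end{lemma}

\begin{proof}
Let $N$ act continuously and affinely on a non-empty compact convex subset $Q$ of a locally convex space. We may assume that $Q$ has no proper non-empty closed convex invariant subset. We show that every extreme point $q$ of $Q$ is fixed.

Suppose that $xq\neq q$. Choose open neighbourhoods $O\subset N$ of $x$ and $W\subset Q$ of $q$ with $OW\cap W=\emptyset$. Let $C$ be a compact set meeting all conjugates of $O$, let $U$ be a compact identity neighbourhood, and put $D=U\cup CU$. Let $m$ be a left Haar measure with $m(D)=1$, let $\beta$ be the image of $m|_D$ under $h\mapsto hq$, and let $b$ be the barycentre of $\beta$.

The closed convex hull of $Nb$ is $Q$. By Milman's converse to the Krein--Milman theorem, there is a net $(n_i)$ with $n_ib\to q$. The only Radon probability measure with barycentre the extreme point $q$ is $\delta_q$, so $n_i\beta\to\delta_q$. Hence there is $n\in N$ for which the set $Z=\{h\in D: nhq\notin W\}$ satisfies $m(Z)<m(U)/2$. Pick $c\in C\cap n^{-1}On$, and then pick $h\in U\setminus(Z\cup c^{-1}Z)$. Both $h$ and $ch$ lie in $D\setminus Z$, so $nhq$ and $nchq$ lie in $W$. But $nchq=(ncn^{-1})nhq\in OW$, a contradiction.
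\end{proof}

\subsection{Random compact sets}

Let $G$ be an lcsc group. The Chabauty topology on $2^G$ is generated by the sets
\[
\Hit(O)=\{Y: Y\cap O\neq\emptyset\}\quad\text{and}\quad\Miss(C)=\{Y: Y\cap C=\emptyset\},
\]
with $O$ open and $C$ compact. It is compact and metrizable, and the conjugation action is jointly continuous. We fix compact sets $C_1\subset C_2\subset\cdots$ whose interiors cover $G$. The compact subsets of $G$ form the Borel set $\bigcup_k2^{C_k}$.

A \emph{random compact set} is a Borel probability measure $\nu$ on $2^G$ giving this set full measure. Let $X_\nu$ be the set of $x\in G$ such that $\nu(\Hit(O))>0$ for every open neighbourhood $O$ of $x$. By second countability, $X_\nu$ is the smallest closed set that contains $\nu$-almost every $Y$. We put
\[
N_\nu=\overline{\langle X_\nu\rangle}.
\]
If $\nu$ is quasi-invariant, then $X_\nu$ is conjugation-invariant and $N_\nu$ is normal.

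\begin{lemma}\label{lem:tight}
Let $\nu$ be a random compact set and $A\subset G$. Suppose that
\[
\lim_{k\to\infty}\ \inf_{a\in A}\ (a\nu)(2^{C_k})=1.
\]
Then $N_\nu$ is locally $A$-tethered. In particular, if $\nu$ is invariant, then $N_\nu$ is locally $G$-tethered.
\end{lemma}

\begin{proof}
Let $O\subset G$ be an open set meeting $X_\nu$, and put $p=\nu(\Hit(O))>0$. Choose $k$ with $(a\nu)(2^{C_k})>1-p$ for all $a\in A$. For each $a\in A$ there is then a set $Y\subset X_\nu$ that meets $O$ and satisfies $aYa^{-1}\subset C_k$. Thus $C_k$ meets $a(O\cap X_\nu)a^{-1}$. So $X_\nu$ is locally $A$-tethered, and Lemma~\ref{lem:permanence}(i) applies.
\end{proof}

\section{The main results for tethered subgroups and invariant measures}

We call a subset $A$ of a locally compact group $G$ \emph{coarsely connected} if $1\in A$ and there is a compact $S\subset G$ with the following property: every $a\in A$ is the last term of a finite sequence $1=a_0,a_1,\dots,a_k$ in $A$ with $a_i^{-1}a_{i+1}\in S$ for all $i<k$. The examples we need are compactly generated subgroups and paths of random walks with bounded steps. All the theorems of the introduction will be deduced from the following one.

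\begin{theorem}\label{thm:general}
Let $N$ be a closed normal subgroup of a locally compact group $G$, and let $A\subset G$ be coarsely connected. If $N$ is locally $AN$-tethered, then $\cj{A}{Y}$ is bounded for every compact $Y\subset N$.
\end{theorem}

\paragraph{Totally disconnected subgroups.}
We begin with the essential step.

\begin{proposition}\label{prop:td}
Under the hypotheses of Theorem~\ref{thm:general}, let $V$ be a compact open subgroup of $N$. Then $\cj{A}{V}$ is contained in a compact subgroup of $N$.
\end{proposition}

\begin{proof}
Let $S\ni1$ be a compact set witnessing the coarse connectedness of $A$. Since $V$ is compact and open in $N$, its normalizer in $G$ is open. So there are only finitely many subgroups $sVs^{-1}$ with $s\in S$. Their intersection $W$ is a compact open subgroup of $N$, and $\cj{S}{V}=WT$ for a finite set $T\subset N$. Each coset $Wt$ is open in $N$, and $AN=NA$. Hence there is a finite set $F\subset N$ such that
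\begin{equation}\label{eq:tether}
gWtg^{-1}\cap FV\neq\emptyset\qquad\text{for all } g\in NA \text{ and } t\in T.
\end{equation}

We form $L^2(N)$ with respect to a right Haar measure, and write
\[
(\rho(x)\xi)(y)=\xi(yx),\qquad(\lambda(u)\xi)(y)=\xi(u^{-1}y).
\]
The representation $\rho$ is unitary. The operator $\lambda(u)$ commutes with $\rho$, and it is unitary if $u$ is elliptic, because the modular function is trivial on compact subgroups. For a compact subgroup $K\leq N$ with normalized Haar measure $du$, the operator $p_K=\int_K\lambda(u)\,du$ is the orthogonal projection onto the left $K$-invariant functions.

Let $\calH\subset L^2(N)$ be the space of right $V$-invariant functions. Its elements are locally constant, so we may evaluate them at points. Let $\Delta$ be the bounded positive operator on $\calH$ defined by
\[
\langle\Delta\xi,\xi\rangle=\sum_{f\in F}\|\rho(f)\xi-\xi\|^2,
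\]
and let $\calH_0$ be its spectral subspace for the interval $[0,1]$. For elliptic $u$, the unitary $\lambda(u)$ preserves $\calH$ and this quadratic form, so it commutes with $\Delta$. Consequently every $p_K$ preserves $\calH$ and commutes with the projection $\calH\to\calH_0$.

\medskip
\emph{Claim 1:} Let $a\in A$ and $s\in S$, and put $K=asV(as)^{-1}$ and $L=aWa^{-1}\leq K$. If $\xi\in\calH$ is left $L$-invariant and $u\in K$, then
\[
\|\lambda(u^{-1})\xi-\xi\|^2\leq\langle\Delta\xi,\xi\rangle.
\]

\emph{Proof:} Since $a^{-1}ua\in sVs^{-1}$, there is $t\in T$ with $Lu=aWta^{-1}$. Let $y\in N$. By \eqref{eq:tether} with $g=y^{-1}a$, the set $y^{-1}Luy$ meets $FV$. Thus $luy=yfv$ for some $l\in L$, $f\in F$ and $v\in V$, and therefore $\xi(uy)=\xi(yf)$. The element $f$ depends on $y$, but in any case
\[
|\xi(uy)-\xi(y)|^2\leq\sum_{f\in F}|\xi(yf)-\xi(y)|^2.
\]
Now integrate over $y$. \hfill$\diamond$

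\medskip
\emph{Claim 2:} For every $a\in A$, the projections $p_{aVa^{-1}}$ and $p_V$ agree on $\calH_0$.

\emph{Proof:} Let $K$ and $L$ be as in Claim~1, let $\eta\in\calH_0$, and put $\xi=p_L\eta-p_K\eta$. Then $\xi$ belongs to $\calH_0$, it is left $L$-invariant, and $p_K\xi=0$. Averaging Claim~1 over $K$ gives
\[
2\|\xi\|^2=\int_K\|\lambda(u^{-1})\xi-\xi\|^2\,du\leq\langle\Delta\xi,\xi\rangle\leq\|\xi\|^2.
\]
So $\xi=0$, that is, $p_K=p_L$ on $\calH_0$. The group $L$ does not depend on $s$, and $1\in S$. Hence $p_{asV(as)^{-1}}=p_{aVa^{-1}}$ on $\calH_0$ for all $a\in A$ and $s\in S$. The claim follows by induction along a sequence joining $1$ to $a$. \hfill$\diamond$

\medskip
\emph{Claim 3:} The space $\calH_0$ contains a non-zero left $V$-invariant function.

\emph{Proof:} As $N\subset AN$, Lemma~\ref{lem:amenable} shows that $N$ is amenable. So $\rho$ has almost invariant vectors. Take a unit vector that is moved very little by $F\cup V$, average it over $\rho(V)$, and normalize. This gives a unit vector $\eta\in\calH$ with $\langle\Delta\eta,\eta\rangle<1$. Put
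\[
\zeta(y)=\Big(\int_V|\eta(vy)|^2\,dv\Big)^{1/2}.
\]
Then $\zeta$ is a left $V$-invariant unit vector of $\calH$. The triangle inequality in $L^2(V)$ gives $\|\rho(f)\zeta-\zeta\|\leq\|\rho(f)\eta-\eta\|$ for all $f$. So $\langle\Delta\zeta,\zeta\rangle<1$, and the projection of $\zeta$ to $\calH_0$ is non-zero. This projection is again left $V$-invariant. \hfill$\diamond$

\medskip
Let $\xi$ be the function given by Claim~3, and let $P=\{u\in N:\lambda(u)\xi=\xi\}$. By Claim~2, the subgroup $P$ contains $\cj{A}{V}$. If $\xi(y)\neq0$, then $\xi$ is a non-zero constant on $Py$, so $P$ has finite right Haar measure. It is therefore a finite union of right cosets of $V$, and hence compact.
\end{proof}

\paragraph{The identity component.}
The general case now follows from structure theory and Lemma~\ref{lem:linear}.

\begin{lemma}\label{lem:Lie}
Let $L$ be a connected Lie group with no non-trivial compact normal subgroup. If $L$ is locally $L$-tethered, then $L\cong\bbR^d$ for some $d\geq0$.
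\end{lemma}

\begin{proof}
Let $\mathfrak l$ be the Lie algebra of $L$ and $\mathfrak z$ its centre. Let $E\subset\End(\mathfrak l)$ be the linear span of $\Ad(L)$. By Lemma~\ref{lem:linear} with $X=\Ad(L)$, conjugation by $\Ad(L)$ defines a bounded group of linear maps of $E$. The space $E$ contains $\ad(\mathfrak l)\cong\mathfrak l/\mathfrak z$, so $\mathfrak l/\mathfrak z$ has an invariant inner product. It is thus the direct sum of its centre and a compact semisimple ideal $\mathfrak s$.

The preimage of $\mathfrak s$ in $\mathfrak l$ is an ideal and a central extension of $\mathfrak s$. By Levi's theorem, its derived algebra is an ideal of $\mathfrak l$ isomorphic to $\mathfrak s$. By Weyl's theorem, the corresponding normal subgroup of $L$ is compact. Hence $\mathfrak s=0$ and $[\mathfrak l,\mathfrak l]\subset\mathfrak z$.

So $L$ is nilpotent. Its maximal compact subgroup is central, hence trivial, and $\exp\colon\mathfrak l\to L$ is an equivariant homeomorphism. Lemma~\ref{lem:linear} with $X=\mathfrak l$ now shows that $\Ad(L)$ is bounded. Since $\Ad(\exp tx)=1+t\ad x$ for all $x\in\mathfrak l$ and $t\in\bbR$, the algebra $\mathfrak l$ is abelian.
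\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It suffices to find a symmetric open identity neighbourhood $U$ of $N$ such that $D=\cj{A}{U}$ is bounded. Indeed, let $x\in N$ and let $C$ be a compact set meeting all $A$-conjugates of $xU$. Then $axa^{-1}\in CD$ for all $a\in A$, so $\cj{A}{(xU)}\subset CD^2$. Finitely many of the sets $xU$ cover $Y$.

The largest compact normal subgroup of $N^\circ$ is normal in $G$. The quotient map by this subgroup is proper, and it preserves the hypotheses by Lemma~\ref{lem:permanence}(ii). We may therefore assume that $N^\circ$ is a Lie group with no non-trivial compact normal subgroup.

Let $V\leq N$ be the compact subgroup obtained by applying Proposition~\ref{prop:structure}(i) to $N$. The groups $V$ and $N^\circ$ normalize each other, and $V\cap N^\circ$ is trivial, being compact and normal in $N^\circ$. Hence $N^\circ V\cong N^\circ\times V$. This group is open in $N$, so it is locally tethered under its own conjugation action. The same is then true of its quotient $N^\circ$. By Lemma~\ref{lem:Lie}, we have $N^\circ\cong\bbR^d$.

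Let $P$ be the closed subgroup generated by $N^\circ$ and $\cj{A}{V}$. The image of $V$ in $N/N^\circ$ is a compact open subgroup, so Proposition~\ref{prop:td}, applied in $G/N^\circ$, shows that $P/N^\circ$ is compact. All conjugates of $V$ centralize $N^\circ$, so $N^\circ$ is central in $P$. By Proposition~\ref{prop:structure}(iii), $P=N^\circ\times K$ with $K$ compact. Since $\bbR^d$ has no non-trivial compact subgroup, $\cj{A}{V}\subset K$.

If $O\subset N^\circ$ is non-empty and open, then $OV$ is open in $N$, so a compact set $C$ meets all its $A$-conjugates. The compact set $CK\cap N^\circ$ then meets all $A$-conjugates of $O$. By Lemma~\ref{lem:linear}, $A$ acts on $N^\circ$ by a bounded set of linear maps. We can thus take $U=OV$, where $O$ is an open ball about the origin of $N^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topological}]
Assume (i). By Lemma~\ref{lem:permanence}(i), the closed normal subgroup $\overline{\langle X\rangle}$ is locally $G$-tethered. Theorem~\ref{thm:general} with $A=G$ gives (ii). Clearly (ii) implies (iii). If (iii) holds and $x\in O$, then the closure of the conjugacy class of $x$ is a compact set meeting all conjugates of $O$.
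\end{proof}

\paragraph{Invariant random subgroups.}
We state the passage to measures in a form that will also serve in the stationary case.

\begin{proposition}\label{prop:measures}
Let $G$ be a compactly generated lcsc group, and let $\nu$ be a quasi-invariant random compact set such that $N_\nu$ is locally $G$-tethered.
\begin{enumerate}[label=(\roman*)]
\item For $\nu$-almost every $Y$, the set $\cj{G}{Y}$ is bounded.
\item If $\nu$ is ergodic, then $\bigcup\supp\nu$ is bounded.
\item If $\nu$ is ergodic and supported on $\Sub(G)$, then it is contained in a compact normal subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
Almost every $Y$ is a compact subset of $N_\nu$, so (i) follows from Theorem~\ref{thm:topological}. The sets $D_k=\bigcap_{g\in G}gC_kg^{-1}$ are compact and invariant, and by (i) almost every $Y$ lies in one of them. If $\nu$ is ergodic, then one of the closed invariant sets $2^{D_k}$ has full measure and so contains $\supp\nu$. This proves (ii). In case (iii), the support of $\nu$ consequently consists of compact subgroups. So $\bigcup\supp\nu$ is a bounded invariant set of elliptic elements, and Proposition~\ref{prop:Wang} applies.
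\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If almost every set is compact, apply Lemma~\ref{lem:tight} and Proposition~\ref{prop:measures}(ii). The converse is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IRS}]
Let $\nu$ be a compact IRS and $N=N_\nu$. By Lemma~\ref{lem:tight}, the closed normal subgroup $N$ is locally $G$-tethered. Part (i) is now Proposition~\ref{prop:measures}(iii).

For (ii), we show that $N$ is locally elliptic. Let $H$ be a compactly generated open subgroup of $G$ and let $x\in N\cap H$ be elliptic. Theorem~\ref{thm:general} with $A=H$ shows that the union of the $H$-conjugates of $\overline{\langle x\rangle}$ is bounded. By Proposition~\ref{prop:Wang}, the element $x$ lies in a compact normal subgroup of $H$.

Every compact subset of $G$ is contained in some such $H$. It follows that the elliptic elements of $N$ form a subgroup. This subgroup contains $\nu$-almost every subgroup of $G$, so it is dense in $N$.

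Now let $Y\subset N$ be compact, and choose $H$ containing $Y$. As $H$ is open, the elliptic elements of $N\cap H$ are dense in $N\cap H$. By the above they lie in the locally elliptic radical of $H$, which is closed. So this radical contains $Y$, and $\overline{\langle Y\rangle}$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
For (i), normalize the measure and push it forward by $x\mapsto\{x\}$. Then apply Lemma~\ref{lem:tight} and Proposition~\ref{prop:measures}(i).

For (ii), let $Y$ be a compact set normalized by $H$, and push the invariant probability measure on $G/H$ forward by $gH\mapsto gYg^{-1}$. The same two results show that $\cj{G}{Y}$ is bounded. This applies to $Y=\{x\}$ whenever $x$ centralizes $H$. If $Y$ is a subgroup, we conclude by Proposition~\ref{prop:Wang}.
\end{proof}

\section{The main result for stationary measures}

Throughout this section, $\mu$ is an admissible measure on a compactly generated lcsc group $G$, with density $\phi$ relative to left Haar measure. We fix a $\mu$-stationary random compact set $\nu$ and put $N=N_\nu$. Our aim is to show that $N$ is locally $G$-tethered.

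The set $\{\phi>0\}$ is symmetric, open and generating, and $\mu^{*k}$ has a continuous density that is positive on $\{\phi>0\}^k$. By compactness, for every compact $C\subset G$ there are $\kappa$ and $r$ such that
\begin{equation}\label{eq:domination}
\delta_c*\mu\leq\kappa\sum_{k=1}^r\mu^{*k}\qquad\text{for all }c\in C.
\end{equation}
It follows that $c\nu\leq\kappa r\nu$ for $c\in C$. Thus $\nu$ is quasi-invariant and $N$ is normal.

Let $s_1,s_2,\dots$ be independent with law $\mu$, and put $w_0=1$ and $w_n=s_1\cdots s_n$. A bounded Borel function $h\colon G\to\bbR$ is \emph{harmonic} if $h(g)=\int h(gs)\,d\mu(s)$ for all $g$. In that case $(h(gw_n))_n$ is a bounded martingale for every $g$. As in Furstenberg's work \cite{Furstenberg}, we use the harmonic functions $g\mapsto(g\nu)(\calA)$, where $\calA\subset2^G$ is Borel.

\paragraph{Invariance under $N$.}
The following proof adapts the classical argument showing that the centre of a group acts trivially on bounded harmonic functions.

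\begin{lemma}\label{lem:N-invariant}
The measure $\nu$ is $N$-invariant.
\end{lemma}

\begin{proof}
Let $h$ be harmonic. Orthogonality of martingale increments gives
\[
\sum_{n\geq0}\bbE\,|h(w_{n+k})-h(w_n)|^2\leq k\|h\|_\infty^2.
\]
So almost surely $\int|h(w_ns)-h(w_n)|^2\,d\mu^{*k}(s)\to0$ for every $k$. Since
\[
h(w_nc)-h(w_n)=\int\big(h(w_ns)-h(w_n)\big)\,d(\delta_c*\mu)(s),
\]
we deduce from \eqref{eq:domination} that almost surely
\begin{equation}\label{eq:flat}
\sup_{c\in C_k}|h(w_nc)-h(w_n)|\xrightarrow[n\to\infty]{}0\qquad\text{for every }k.
\end{equation}

Let $Y$ have law $\nu$ and be independent of the walk. As $\mu$ is symmetric, $w_n^{-1}$ has law $\mu^{*n}$, so $w_n^{-1}Yw_n$ has law $\nu$. The probability that $w_n^{-1}Yw_n\subset C_k$ for infinitely many $n$ is therefore at least $\nu(2^{C_k})$, which tends to $1$. By Fubini's theorem, $\nu$-almost every $Y$ has the following property: for almost every path, some $C_k$ contains $w_n^{-1}Yw_n$ for infinitely many $n$.

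Fix such a set $Y$, an element $y\in Y$ and a harmonic function $h$. We have $yw_n=w_n(w_n^{-1}yw_n)$. By \eqref{eq:flat}, the bounded martingales $h(yw_n)$ and $h(w_n)$ almost surely have the same limit. Taking expectations gives $h(y)=h(1)$. As $h$ was arbitrary, $y\nu=\nu$. So the stabilizer of $\nu$ is a closed subgroup containing almost every $Y$, and it therefore contains $N$.
\end{proof}

\paragraph{From random paths to the whole group.}
We apply Theorem~\ref{thm:general} first to a path of the walk.

\begin{lemma}\label{lem:path}
Almost surely, $\bigcup_nw_nYw_n^{-1}$ is bounded for every compact $Y\subset N$.
\end{lemma}

\begin{proof}
The functions $h_k(g)=1-(g\nu)(2^{C_k})$ are non-negative and harmonic. They decrease with $k$, and $h_k(1)\to0$. Doob's maximal inequality gives
\[
\bbP\big(\sup_nh_k(w_n)>\varepsilon\big)\leq h_k(1)/\varepsilon.
\]
So almost surely $\sup_nh_k(w_n)\to0$ as $k\to\infty$. Fix a path with this property whose steps lie in $\supp\mu$. The set $A=\{w_n:n\geq0\}$ is coarsely connected. By Lemma~\ref{lem:N-invariant}, we have $ax\nu=a\nu$ for all $a\in A$ and $x\in N$. Hence Lemma~\ref{lem:tight} shows that $N$ is locally $AN$-tethered, and Theorem~\ref{thm:general} applies.
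\end{proof}

\begin{lemma}\label{lem:stationary tethered}
The group $N$ is locally $G$-tethered.
\end{lemma}

\begin{proof}
Let $m$ be a left Haar measure on $N$. Conjugation by $g$ multiplies the measure of subsets of $N$ by $\chi(g)$, where $\chi\colon G\to\bbR_{>0}$ is a continuous homomorphism. By Lemma~\ref{lem:path}, the sequence $\log\chi(w_n)$ is almost surely bounded above. It is a symmetric random walk on $\bbR$, so its steps vanish almost surely, and $\chi=1$. Conjugation therefore defines a continuous unitary representation $\pi$ of $G$ on $L^2(N,m)$.

Every non-empty open subset of $N$ contains a compact set $Y$ with $m(Y)>0$, so it suffices to show that such a $Y$ is $G$-tethered. Let $\xi$ be the orthogonal projection of $1_Y$ to the space of $\pi(G)$-fixed vectors. By strict convexity, this is also the space of vectors fixed by the contraction $\pi(\mu)$. The mean ergodic theorem gives
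\[
\xi=\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\pi(\mu)^j1_Y.
\]
By Lemma~\ref{lem:path}, there is a compact $C\subset N$ that contains $\bigcup_nw_nYw_n^{-1}$ with probability at least $1/2$. Then
\[
\langle\pi(\mu)^j1_Y,1_C\rangle=\bbE\,m(w_jYw_j^{-1}\cap C)\geq m(Y)/2
\]
for all $j$, and so $\xi\neq0$.

Choose a compact $D\subset N$ with $m(Y)^{1/2}\,\|1_{N\setminus D}\,\xi\|<\|\xi\|^2$. For every $g\in G$ we have
\[
\langle1_{gYg^{-1}},\xi\rangle=\langle1_Y,\xi\rangle=\|\xi\|^2.
\]
By the Cauchy--Schwarz inequality, $gYg^{-1}$ must meet $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
Combine Lemma~\ref{lem:stationary tethered} with Proposition~\ref{prop:measures}.
\end{proof}

\section{Some examples showing that the hypotheses are needed}\label{sec:examples}

\paragraph{No compact normal subgroups.}
Example~1.4 of \cite{CGGL} shows that Theorem~\ref{thm:IRS}(i) requires compact generation. In that example the compact normal subgroups have dense union. We show that they may all be trivial.

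\begin{proposition}\label{prop:example IRS}
There is a totally disconnected lcsc group that has no non-trivial compact normal subgroup and admits an ergodic IRS concentrated on subgroups of order two.
\end{proposition}

\begin{proof}
Let $\Omega$ be the space $\{0,1\}^{\bbN}$ with the zero sequence removed, equipped with the uniform Bernoulli measure. For a finite word $w$ that is not identically zero, let $[w]\subset\Omega$ be the set of sequences beginning with $w$. The compact open subsets of $\Omega$ are the finite disjoint unions of such cylinders. The sets $\Omega_j=[0^{j-1}1]$, for $j\geq1$, partition $\Omega$.

Let $M_k$ be the group of finitely additive $\bbF_2$-valued functions $a$ on the compact open subsets of $\Omega$ that satisfy $a(\Omega_j)=0$ for all $j>k$. Under pointwise convergence, $M_k$ is a metrizable profinite group, and it is open in $M_{k+1}$. We topologize $M=\bigcup_kM_k$ so that each $M_k$ is open.

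Let $\Lambda_k$ be the symmetric group on the non-zero words of length $k$. It acts on $\Omega$ by changing the first $k$ letters, and it fixes the sequences beginning with $0^k$. As groups of homeomorphisms, $\Lambda_k\leq\Lambda_{k+1}$. The countable group $\Lambda=\bigcup_k\Lambda_k$ preserves the Bernoulli measure. Its orbits are the tail classes in $\Omega$, so it acts ergodically. Since $\Lambda_k$ fixes $\Omega_j$ for $j>k$, it acts continuously on $M_l$ for all $l\geq k$. We can thus form the lcsc group $G=M\rtimes\Lambda$, with $\Lambda$ discrete.

For $\omega\in\Omega$, the Dirac mass $\delta_\omega$ is a non-zero element of $M$. The map $\omega\mapsto\{0,\delta_\omega\}$ from $\Omega$ to $\Sub(G)$ is continuous and $\Lambda$-equivariant, and its values are normalized by $M$. It therefore sends the Bernoulli measure to an ergodic IRS concentrated on subgroups of order two.

Let $a\in M$ be non-zero. Then $a([w])=1$ for some non-zero word $w$. By additivity, for every $k>|w|$ there is an extension $w'$ of $w$ of length $k$ with $a([w'])=1$. Some $\gamma\in\Lambda_k$ maps $[w']$ onto $\Omega_k$, and then $\gamma a\notin M_{k-1}$. So the conjugacy class of $a$ is unbounded. A compact normal subgroup of $G$ thus meets $M$ trivially, and hence centralizes $M$. But $\Lambda$ acts faithfully on $M$, so $M$ is its own centralizer. The subgroup is therefore trivial.
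\end{proof}

\paragraph{Finite normal subgroups of lattices.}
The next construction is modelled on the non-uniform lattices in restricted products of finite groups found by Bader, Caprace, Gelander and Mozes \cite{BCGM}.

\begin{proposition}\label{prop:example lattice}
There are a totally disconnected lcsc group $G$, a lattice $\Gamma\leq G$ and a central element of $\Gamma$ of order two that lies in no compact normal subgroup of $G$.
\end{proposition}

\begin{proof}
For $n\geq1$, let $S_n=\Sym(\{1,\dots,2^n+2\})$ and let $U_n$ be the stabilizer of $1$. Let $T_n$ be generated by the cycle $(1\ 2\ \cdots\ 2^n)$, and let $x_n\in U_n$ be the transposition of the two remaining points. Let $G$ be the increasing union of the profinite groups
\[
G_k=\prod_{n\leq k}S_n\times\prod_{n>k}U_n\qquad(k\geq0),
\]
each of which is declared open. This group is unimodular. We normalize its Haar measure so that $G_0$ has volume $1$.

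The subgroup $T=\bigoplus_nT_n$ meets $G_0$ trivially, so it is discrete. The image of $G_k$ in $G/T$ has volume
\[
\frac{[G_k:G_0]}{|T\cap G_k|}=\prod_{n\leq k}\frac{2^n+2}{2^n}.
\]
These products are bounded, so $T$ is a lattice. The involution $x=(x_n)_n\in G_0$ centralizes $T$. Hence $\Gamma=T\times\langle x\rangle$ is a lattice in which $x$ is central. For each $k\geq1$, some conjugate of $x_k$ in $S_k$ moves $1$, so some conjugate of $x$ lies outside $G_{k-1}$. The conjugacy class of $x$ is thus unbounded.
\end{proof}

\paragraph{Non-symmetric random walks.}
Let $G$ be the group of invertible affine maps $t\mapsto at+b$ of $\bbR$. It is compactly generated and has no non-trivial compact normal subgroup. Let $\mu$ have a continuous, compactly supported density that is positive on a symmetric generating set, and suppose that $\int\log|a|\,d\mu<0$. If $(a_n,b_n)$ are independent with law $\mu$, then the series $\sum_na_1\cdots a_{n-1}b_n$ converges almost surely, and its law is a $\mu$-stationary measure on $\bbR$. Send each point of $\bbR$ to the subgroup generated by the reflection in that point. This map is equivariant, so we obtain a stationary random subgroup of order two. Hence Theorem~\ref{thm:stationary} fails without the symmetry of $\mu$.

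\end{document}
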